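\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{A\!}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\var}{\operatorname{var}}

\title{An Elementary Proof of Residual Bootstrap Consistency\\
for Near Low-Rank Gaussian Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Lopes on the residual bootstrap (RB) for
ridge regression. The theorem concerns an $n\times p$ Gaussian design with
$p/n\asymp 1$ and power-law covariance eigenvalues, and it states that RB
approximates the laws of all $n$ contrasts $X_i^\top(\widehat\beta_\rho-\beta)$
simultaneously in the Mallows metric. Our proof rests on two observations. First,
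the ratio of squared bias to variance has the same law if the coordinate vector
selecting row $i$ is replaced by an independent Gaussian vector. Second, the only
spectral quantity that then remains lies between two sums over the columns of the
design, and each summand is a function of one chi-squared variable. Scalar tail
bounds finish the argument. No Gaussian concentration inequality, matrix convexity,
or Wishart theory is needed. The proof covers a wider range of regularization
parameters than the original, and it requires two moments of the errors instead of
four.
\end{abstract}

\section{Introduction}

The residual bootstrap is consistent for least-squares contrasts when the number of
parameters $p$ is small relative to the sample size $n$~\cite{freedman}, but it can
fail when the two are proportional~\cite{bf83}. Lopes~\cite{lopes} showed that ridge
regularization repairs this failure for designs that are nearly low rank. His main
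result, Theorem~4 of~\cite{lopes}, gives consistency for all $n$ mean responses at
once, conditionally on a Gaussian design. The purpose of this paper is to prove that
result by elementary means.

\paragraph{The model and the contrasts.}
The data are a matrix $X\in\R^{n\times p}$ and a vector
\[
Y=X\beta+\ve .
\]
The entries of $\ve$ are independent of $X$ and i.i.d.\ with law $F_0$. This law does
not change with $n$, and it has mean $0$ and variance $\sigma^2\in(0,\infty)$. For
$r>0$, the ridge estimator is $\widehat\beta_r=(X^\top X+rI)^{-1}X^\top Y$. The
contrasts of interest are $X_i^\top(\widehat\beta_\rho-\beta)$, where $X_i^\top$ is
row $i$ of $X$. Their laws are estimated by resampling the residuals of a pilot
estimator $\widehat\beta_\varrho$.

\paragraph{Intuition for the proof.}
Let $S_r$ be the matrix that maps $Y$ to the fitted values $X\widehat\beta_r$. Two
things must happen for RB to succeed, and the number $\tr(S_r^2)$ governs both. The
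pilot fit must absorb little of the noise, which requires $\tr(S_\varrho^2)\ll n$.
Also, each contrast must have a bias that is small next to its standard deviation.
By rotational symmetry, the squared ratio of the two is at most of order
$\rho\log(n)/\tr(S_\rho^2)$.

To estimate the trace, we use diagonal entries rather than eigenvalues. The
$p\times p$ matrix $I-r(X^\top X+rI)^{-1}$ has the same nonzero eigenvalues as $S_r$.
Its $j$th diagonal entry is small if column $j$ of $X$ is short, and large if that
column is far from the span of the others. In the eigenbasis of the covariance matrix
the columns are independent, so both the squared length and the squared distance are
scaled chi-squared variables.

\paragraph{Contributions and outline.}
Most of the work in~\cite{lopes} goes into its Lemma~2, which bounds the bias, the
variance, and the prediction error with the help of fifteen further lemmas. These use
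the joint law of the singular value decomposition of a Gaussian matrix, concentration
of Lipschitz functions, the Hoffman--Wielandt inequality, trace and operator versions
of Jensen's inequality, and the expected square and inverse of a Wishart matrix. They
also treat several ranges of the decay exponent separately. Lemmas~\ref{lem:ratio}
and~\ref{lem:columns} below replace all of this. Our proof of the theorem quotes no
result from~\cite{lopes}, and it uses nothing beyond textbook probability and linear
algebra.

Several ingredients are borrowed. The coupling step in Lemma~\ref{lem:reduction}
condenses Theorems~1 and~2 of~\cite{lopes}, which descend from~\cite{freedman,bf81}.
The bias bound~\eqref{eq:bias} also appears in~\cite{lopes}, as does rotational
invariance, in the form of Haar-distributed singular vectors. The diagonal entries
mentioned above are the ridge leverage scores of the columns~\cite{alaoui,cohen}. The
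variational formula we use for them is classical; see~\cite{pauwels}
and~\cite[Appendix~B]{tajfar} for related uses. Controlling an inverse Gram matrix
through distances to subspaces is familiar from the negative second moment identity
of Tao and Vu~\cite{taovu}. Our contribution is to show that these simple tools are
enough for the whole theorem.

We know of no proof of the theorem other than the original one. Among related works,
the dissertation~\cite{blandino}, which we know only through its abstract, treats RB
for ridge contrasts under power-law decay and proposes a tuning procedure. Zhang and
Politis~\cite{zhang} bootstrap a debiased and thresholded ridge estimator. Mourtada
and Rosasco~\cite{mourtada} give an elementary analysis of the expected out-of-sample
risk of ridge regression, which does not address individual contrasts.

Section~\ref{sec:setup} defines the bootstrap approximation, and
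Section~\ref{sec:main} states three lemmas and the theorem. The appendices prove them
in the same order.

\paragraph{Notation and conventions.}
The Euclidean norm is $\|\cdot\|$, and $e_i$ is a standard basis vector. We write
$a_n\lesssim b_n$ if $a_n\le Cb_n$ for all large $n$, with $C$ free of $n$, and
$a_n\asymp b_n$ if this holds in both directions. The Mallows metric $d_2(F,G)$ is the
infimum of $(\E(U-V)^2)^{1/2}$ over couplings of $U\sim F$ and $V\sim G$. We let $F_n$
be the empirical law of $\ve_1,\dots,\ve_n$, and put $\omega_n=\E\,d_2^2(F_n,F_0)$.
The classical fact that $\omega_n\to0$ is proved in Lemma~\ref{lem:empirical}.

\section{Problem setup and methodology}\label{sec:setup}

\paragraph{The ridge fit.}
For $r>0$, define
\[
S_r=X(X^\top X+rI)^{-1}X^\top,\qquad
b_r=(S_r-I)X\beta=-rX(X^\top X+rI)^{-1}\beta,
\]
so that
\begin{equation}\label{eq:fit}
X(\widehat\beta_r-\beta)=b_r+S_r\ve .
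\end{equation}
The matrix $S_r$ is symmetric, with eigenvalues in $[0,1]$. The singular values of
$rX(X^\top X+rI)^{-1}$ have the form $rs/(s^2+r)$ with $s\geq 0$, and these are at most
$\sqrt r/2$. Hence, for every $X$,
\begin{equation}\label{eq:bias}
\|b_r\|^2\le r\|\beta\|^2/4 .
\end{equation}

\paragraph{The two-stage bootstrap.}
Let $\widetilde F$ be the empirical law of the entries of $Y-X\widehat\beta_\varrho$,
and let $\widehat F_\varrho$ be its translate with mean zero. Draw $\ve^*\in\R^n$ with
i.i.d.\ entries from $\widehat F_\varrho$. The law of the $i$th contrast and its RB
approximation are
\[
\Psi_i=\mathcal L\big(e_i^\top(b_\rho+S_\rho\ve)\mid X\big),\qquad
\Phi_i=\mathcal L\big(e_i^\top S_\rho\ve^*\mid X,Y\big).
\]
In~\cite{lopes} these are written $\Psi_\rho(F_0;X_i)$ and
$\Phi_\rho(\widehat F_\varrho;X_i)$. The variance of $\Psi_i$ is
$v_i=\sigma^2\|S_\rho e_i\|^2$, which is positive whenever $X_i\ne0$. The quantity to
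be bounded is
\[
\Delta_n(X)=\E\Big[\max_{1\le i\le n}
d_2^2\Big(\tfrac{1}{\sqrt{v_i}}\Psi_i,\ \tfrac{1}{\sqrt{v_i}}\Phi_i\Big)
\,\Big|\,X\Big],
\]
where scaling a law means scaling the corresponding random variable.

\section{Main results}\label{sec:main}

\subsection{Reduction to a trace and a ratio}

For $u\in\R^n$, define
\[
R(X,u)=\frac{(u^\top b_\rho)^2}{\|S_\rho u\|^2},
\]
with the value $0$ if $S_\rho u=0$. Then $R(X,e_i)/\sigma^2$ is the squared bias of the
$i$th contrast divided by its variance.

\begin{lemma}[coupling bound]\label{lem:reduction}
For every design $X$ with no zero row,
\begin{equation}\label{eq:reduction}
\Delta_n(X)\le \frac{2\omega_n}{\sigma^2}
+\frac{\varrho\|\beta\|^2}{2n\sigma^2}
+\frac2n\tr(S_\varrho^2)
+\frac1{\sigma^2}\max_{1\le i\le n}R(X,e_i).
\end{equation}
\end{lemma}

\subsection{A link between the ratio and the trace}

\begin{lemma}[ratio bound]\label{lem:ratio}
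Suppose the rows of $X$ are i.i.d.\ $N(0,\Sigma)$. Then for all $D,t>0$,
\[
\P\Big(\max_{1\le i\le n}R(X,e_i)>\frac{t\rho\|\beta\|^2}{D}\Big)
\le \P\big(\tr(S_\rho^2)<D\big)+n\big(2e^{-t}+e^{-D/11}\big).
\]
\end{lemma}

\paragraph{Remark.}
It helps to keep the bias and the variance together, because $R(X,u)$ does not depend
on the length of $u$. We can therefore exchange $e_i$ for a Gaussian vector without
normalizing that vector or factorizing $X$.

\subsection{Bounds on the trace from the columns of the design}

Let $x_1,\dots,x_p\in\R^n$ be the columns of $X$, and let $h_j$ be the distance from
$x_j$ to the span of the other columns.

\begin{lemma}[column bounds]\label{lem:columns}
For every design $X$ and every $r>0$,
\[
\sum_{j=1}^p\Big(\frac{h_j^2}{h_j^2+r}\Big)^2
\ \le\ \tr(S_r^2)\ \le\
\sum_{j=1}^p\min\Big\{1,\frac{\|x_j\|^2}{r}\Big\}.
\]
\end{lemma}

\subsection{Simultaneous consistency, conditionally on a Gaussian design}

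In the following assumptions, $p$, $\Sigma$, and $\beta$ may depend on $n$, while
$\eta,\theta,\gamma$, and $k_1,\dots,k_4$ are positive constants.

\begin{assumption}\label{A:design}
The rows of $X$ are i.i.d.\ $N(0,\Sigma)$, and the eigenvalues
$\lambda_1\ge\dots\ge\lambda_p$ of $\Sigma$ satisfy
$k_1j^{-\eta}\le\lambda_j\le k_2j^{-\eta}$.
\end{assumption}

\begin{assumption}\label{A:size}
We have $k_3\le p/n\le k_4<1$ for all large $n$, and $\|\beta\|\lesssim1$.
\end{assumption}

\begin{assumption}\label{A:tuning}
The regularization parameters are $\varrho=n^{1-\theta}$ and $\rho=n^{1-\gamma}$.
\end{assumption}

\begin{theorem}\label{thm:main}
Suppose that A\ref{A:design}--A\ref{A:tuning} hold, with
\[
0<\theta<\eta\qquad\text{and}\qquad\gamma>\frac{\eta}{1+\eta}.
\]
Then there are positive numbers $\delta_n\to0$ such that
$\P(\Delta_n(X)\le\delta_n)\to1$. Specifically, with
$\alpha=\frac{\eta-\theta}{1+\eta}$, $\kappa=\min\{\gamma/\eta,1\}$, and a constant $C$
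free of $n$, one may take
\begin{equation}\label{eq:delta}
\delta_n=C\big(\omega_n+n^{-\theta}+n^{-\alpha/2}+n^{1-\gamma-\kappa}\log n\big).
\end{equation}
\end{theorem}

\paragraph{Remarks.}
This contains Theorem~4 of~\cite{lopes}. That theorem also assumes a fourth moment for
$F_0$ and the bound $\gamma<\min\{\eta,1\}$. It sets $\theta=2\eta/3$ if $\eta<1/2$ and
$\theta=\eta/(1+\eta)$ if $\eta>1/2$, and both values lie in $(0,\eta)$. The case
$\eta=1/2$, for which~\cite{lopes} specifies no value of $\theta$, needs no separate
treatment here.

No rate is part of the statement in~\cite{lopes}, but the lemmas there yield one. It
is~\eqref{eq:delta} without the term $n^{-\alpha/2}$, and with $\omega_n$ replaced by a
bound quoted from Bobkov and Ledoux. Appendix~\ref{app:rates} recovers this rate by
changing one step of our proof.

\appendix

\section{Proof of Lemma~\ref{lem:reduction}}

Fix $X$ and $Y$, and let $\mu$ be the mean of $\widetilde F$. Take any coupling of $F_0$
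and $\widetilde F$, and draw i.i.d.\ pairs $(\xi_k,\zeta_k)$, $k=1,\dots,n$, from it.
The variables $e_i^\top(b_\rho+S_\rho\xi)$ and $e_i^\top S_\rho(\zeta-\mu\mathbf 1)$ have
laws $\Psi_i$ and $\Phi_i$. Their difference has mean $e_i^\top b_\rho$ and variance
\[
\|S_\rho e_i\|^2\var(\xi_1-\zeta_1)\le\|S_\rho e_i\|^2\,\E(\xi_1-\zeta_1)^2 .
\]
Dividing its second moment by $v_i$ and taking the infimum over couplings gives, for
every $i$,
\begin{equation}\label{eq:coupling}
d_2^2\Big(\tfrac{1}{\sqrt{v_i}}\Psi_i,\ \tfrac{1}{\sqrt{v_i}}\Phi_i\Big)
\le\frac{R(X,e_i)+d_2^2(F_0,\widetilde F)}{\sigma^2}.
\end{equation}
By~\eqref{eq:fit}, the pilot residual vector is $\ve-(b_\varrho+S_\varrho\ve)$. Pairing
each residual with its error shows that
$d_2^2(F_n,\widetilde F)\le\frac1n\|b_\varrho+S_\varrho\ve\|^2$. By the triangle
inequality,
\[
\E\big[d_2^2(F_0,\widetilde F)\mid X\big]
\le2\omega_n+\frac2n\big(\|b_\varrho\|^2+\sigma^2\tr(S_\varrho^2)\big).
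\]
Now maximize~\eqref{eq:coupling} over $i$, take the expectation given $X$, and
apply~\eqref{eq:bias}. \qed

\section{Proof of Lemma~\ref{lem:ratio}}

Put $L=t\rho\|\beta\|^2/D$, and for nonzero $u\in\R^n$ define
\[
\pi(u)=\P\big(R(X,u)>L\ \text{ and }\ \tr(S_\rho^2)\ge D\big).
\]
Let $Q$ be a fixed $n\times n$ orthogonal matrix. Since $X=Z\Sigma^{1/2}$ in law, with
$Z$ a standard Gaussian matrix, $QX$ has the same law as $X$. Replacing $X$ by $QX$
turns $b_\rho$ into $Qb_\rho$ and $S_\rho$ into $QS_\rho Q^\top$. Thus $\tr(S_\rho^2)$ is
unchanged and $R(QX,Qu)=R(X,u)$, which gives $\pi(Qu)=\pi(u)$. Rescaling $u$ does not
change $\pi(u)$ either, so $\pi$ is constant. In particular,
\[
\pi(e_i)=\E\,\pi(g)=\P\big(R(X,g)>L\ \text{ and }\ \tr(S_\rho^2)\ge D\big),
\]
where $g\sim N(0,I_n)$ is independent of $X$.

Condition on an $X$ for which $\tr(S_\rho^2)\ge D$. Then $g^\top b_\rho$ is
$N(0,\|b_\rho\|^2)$. Also, $\|S_\rho g\|^2$ is a weighted sum of independent $\chi_1^2$
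variables, with weights in $[0,1]$ that add up to $\tr(S_\rho^2)$. By
Lemma~\ref{lem:tails} and~\eqref{eq:bias}, the inequalities
\[
(g^\top b_\rho)^2\le2t\|b_\rho\|^2\le t\rho\|\beta\|^2/2
\qquad\text{and}\qquad
\|S_\rho g\|^2\ge D/2
\]
both hold except with probability at most $2e^{-t}+e^{-D/11}$. Together they imply
$R(X,g)\le L$. Hence $\pi(e_i)\le2e^{-t}+e^{-D/11}$, and a union bound over $i$ finishes
the proof. \qed

\section{Proof of Lemma~\ref{lem:columns}}

Let $A=X^\top X+rI$ and $T=A^{-1}X^\top X=I-rA^{-1}$. The symmetric matrix $T$ has the
same nonzero eigenvalues as $S_r=XA^{-1}X^\top$, and they lie in $[0,1]$. Therefore
\begin{equation}\label{eq:diagonal}
\sum_{j}T_{jj}^2\le\tr(T^2)=\tr(S_r^2)\le\sum_jT_{jj}.
\end{equation}
For $a\in\R^p$, the Cauchy--Schwarz inequality gives $a_j^2\le(a^\top Aa)(A^{-1})_{jj}$,
with equality when $a$ is a multiple of $A^{-1}e_j$. It follows that
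\[
\frac1{(A^{-1})_{jj}}=\min_{a:\,a_j=1}\big(\|Xa\|^2+r\|a\|^2\big).
\]
If $a_j=1$, then $\|Xa\|\ge h_j$ and $\|a\|\ge1$, so the minimum is at least $h_j^2+r$.
The choice $a=e_j$ shows that it is at most $\|x_j\|^2+r$. Since
$T_{jj}=1-r(A^{-1})_{jj}$, we obtain
\[
\frac{h_j^2}{h_j^2+r}\le T_{jj}\le\frac{\|x_j\|^2}{\|x_j\|^2+r}
\le\min\Big\{1,\frac{\|x_j\|^2}{r}\Big\}.
\]
Substituting these bounds into~\eqref{eq:diagonal} proves the lemma. \qed

\section{Proof of Theorem~\ref{thm:main}}

If $U$ is a $p\times p$ orthogonal matrix, then replacing $(X,\beta)$ by
$(XU,U^\top\beta)$ does not change $Y$, $S_r$, $b_r$, or $\|\beta\|$. We may therefore
assume $\Sigma=\operatorname{diag}(\lambda_1,\dots,\lambda_p)$, so that the columns
$x_j\sim N(0,\lambda_jI_n)$ are independent. The first two terms
of~\eqref{eq:reduction} are $O(\omega_n+n^{-\theta})$, and we bound the other two in turn.

\paragraph{The pilot trace.}
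Since $\E\|x_j\|^2=n\lambda_j$, the upper bound in Lemma~\ref{lem:columns} gives
\[
\E\tr(S_\varrho^2)\le\sum_{j=1}^p\min\{1,k_2n^\theta j^{-\eta}\}\le(1+k_2)\,n^{1-\alpha}.
\]
Indeed, each term with $j\le n^{1-\alpha}$ is at most $1$, and each of the others is at
most $k_2n^{\theta-\eta(1-\alpha)}=k_2n^{-\alpha}$. By Markov's inequality,
$\frac1n\tr(S_\varrho^2)\le n^{-\alpha/2}$ with probability $1-O(n^{-\alpha/2})$.

\paragraph{The ratio.}
Put $m=n-p+1\ge(1-k_4)n$. The distance $h_j$ is the length of the projection of $x_j$
onto the orthogonal complement of the other columns. That subspace is independent of
$x_j$ and almost surely has dimension $m$, so $h_j^2\sim\lambda_j\chi^2_m$. By
Lemma~\ref{lem:tails}, except with probability at most $pe^{-m/11}$,
\[
\frac{h_j^2}{\rho}\ge\frac{m\lambda_j}{2\rho}\ge c\,n^\gamma j^{-\eta}
\quad\text{for all } j,\qquad\text{where } c=\frac{k_1(1-k_4)}2 .
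\]
The right side is at least $c$ when $j\le n^{\gamma/\eta}$. On this event, the lower
bound in Lemma~\ref{lem:columns} gives
\[
\tr(S_\rho^2)\ge D:=\Big(\frac c{1+c}\Big)^2
\min\big\{p,\lfloor n^{\gamma/\eta}\rfloor\big\}\asymp n^\kappa .
\]
Fix any $\tau>0$, and apply Lemma~\ref{lem:ratio} with $t=(1+\tau)\log n$. We conclude
that
\[
\max_{1\le i\le n}R(X,e_i)\lesssim n^{1-\gamma-\kappa}\log n,
\]
except with probability at most $pe^{-m/11}+2n^{-\tau}+ne^{-D/11}=O(n^{-\tau})$.

\paragraph{Conclusion.}
By~\eqref{eq:reduction}, the bound $\Delta_n(X)\le\delta_n$ holds with probability
tending to $1$, where $\delta_n$ is given by~\eqref{eq:delta}. The condition
$\theta<\eta$ gives $\alpha>0$, the condition $\gamma>\eta/(1+\eta)$ gives
$\gamma+\kappa>1$, and Lemma~\ref{lem:empirical} gives $\omega_n\to0$. Hence
$\delta_n\to0$. \qed

\section{Background results}

Both facts in this section are standard; for the second,
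compare~\cite[Section~8]{bf81}. We include their proofs to keep the argument
self-contained.

\begin{lemma}\label{lem:tails}
Let $g_1,\dots,g_k$ be i.i.d.\ $N(0,1)$, let $w_1,\dots,w_k\in[0,1]$ have sum $W$, and let
$t>0$. Then
\[
\P(g_1^2>2t)\le2e^{-t}
\qquad\text{and}\qquad
\P\Big(\sum_jw_jg_j^2\le W/2\Big)\le e^{-W/11}.
\]
\end{lemma}

\begin{proof}
For the first bound, apply Markov's inequality to $\exp(\pm\sqrt{2t}\,g_1)$. For the
second, apply it to $\exp(-\frac12\sum_jw_jg_j^2)$. Since $1+w\ge2^w$ on $[0,1]$, the
probability is at most
\[
e^{W/4}\prod_j(1+w_j)^{-1/2}\le e^{W/4}\,2^{-W/2}\le e^{-W/11}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:empirical}
If $F_0$ has mean $0$ and variance $\sigma^2<\infty$, then $\omega_n\to0$.
\end{lemma}

\begin{proof}
Take the errors from a single infinite i.i.d.\ sequence. Let $V_n$ and $V$ be the
quantile functions of $F_n$ and $F_0$, evaluated at one uniform point of $(0,1)$ that is
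independent of the errors. Given the errors, $(V_n,V)$ is a coupling of $F_n$ and $F_0$.
Also, $\E V_n^2=\E V^2=\sigma^2$, and so
\[
\omega_n\le\E(V_n-V)^2=4\sigma^2-\E(V_n+V)^2 .
\]
By the Glivenko--Cantelli theorem, almost surely the quantile functions converge at every
continuity point of their limit. Thus $V_n\to V$ almost surely, and Fatou's lemma gives
$\liminf_n\E(V_n+V)^2\ge4\sigma^2$.
\end{proof}

\section{A remark on rates}\label{app:rates}

This section is not needed for Theorem~\ref{thm:main}. It shows that, for the values of
$\theta$ used in~\cite{lopes}, the term $n^{-\alpha/2}$ can be dropped
from~\eqref{eq:delta}.

An $n\times p$ standard Gaussian matrix $Z$ satisfies
$\P(\|Z\|_{\mathrm{op}}>\sqrt n+\sqrt p+s)\le e^{-s^2/2}$ for all
$s>0$~\cite[Theorem~II.13]{davidson}. Writing $X=Z\Sigma^{1/2}$ and taking $s=\sqrt n$, we
get $X^\top X\preceq9n\Sigma$ with probability at least $1-e^{-n/2}$. On this event, the
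$j$th largest eigenvalue of $X^\top X$ is at most $9n\lambda_j$, and hence
\[
\tr(S_\varrho^2)\le\sum_{j=1}^p\min\{1,9k_2n^\theta j^{-\eta}\}^2\lesssim
\begin{cases}
n^{1+2\theta-2\eta}&\text{if }\eta<1/2,\\
n^{\theta/\eta}&\text{if }\eta>1/2.
\end{cases}
\]
The first case uses $\sum_{j\le n}j^{-2\eta}\lesssim n^{1-2\eta}$, and the second follows
by splitting the sum at $j=n^{\theta/\eta}$. With $\theta=2\eta/3$ and
$\theta=\eta/(1+\eta)$ respectively, both bounds equal $n^{1-\theta}$. Using this in place
of Markov's inequality for the pilot trace shows that, for any fixed $\tau>0$,
\[
\Delta_n(X)\lesssim\omega_n+n^{-\theta}+n^{1-\gamma-\kappa}\log n
\]
with probability $1-O(n^{-\tau})$.

\end{document}
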